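\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{ex}[te]{Example}
\newtheorem{cla}[te]{Claim}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm}}
\def\o{\omega}
\def\k{\kappa}
\def\s{\sigma}
\def\P{{\mathbb P}}
\def\B{{\mathbb B}}
\def\CP{{\mathcal P}}
\def\CL{{\mathcal L}}
\def\CA{{\mathcal A}}
\def\CF{{\mathcal F}}
\def\CJ{{\mathcal J}}
\def\emb{\hookrightarrow}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\dom}{dom}
\begin{document}
\begin{center}
{\large\bf FORCING WITH COPIES OF UNCOUNTABLE\\[1mm] SCATTERED LINEAR ORDERS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $\P(L)$ be the set of suborders of a linear order $L$ isomorphic to $L$, ordered by inclusion. Assuming GCH, we determine the Boolean completion of $\P(L)$ for every infinite scattered order $L$, of any cardinality: it is $\Col(\o_1,2^{|L|})$ or $\Col(\o,2^{|L|})$. A finite set of regular cardinals, read off from Laver's decomposition of $L$, decides which. In ZFC, the same set decides whether the separative quotient of $\P(L)$ is $\s$-closed or collapses $\o_2$ to $\o$. The main tool is a structure theorem for self-embeddings of scattered orders.
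\end{abstract}

\section{Introduction}
For a linear order $L$ let $\P(L):=\{A\subset L:A\cong L\}$ be its poset of copies and let $\B_L:=\ro(\sq\P(L))$ be the Boolean completion of its separative quotient. Classifying orders by the algebras $\B_L$ amounts to identifying the posets $\P(L)$ as forcing notions.

For countable orders there are two kinds of behaviour. If $L$ is not scattered, $\P(L)$ is equivalent to the Sacks forcing followed by a $\s$-closed forcing (Kurili\'c and Todor\v cevi\'c \cite{KT}). If $L$ is scattered, $\sq\P(L)$ is $\s$-closed, and under CH its completion is $\Col(\o_1,\o_1)$ (Kurili\'c \cite{Kscatt}; see also \cite{Kord}).

The uncountable case begins with cardinals, where $\sq\P(\k)$ is the poset $\CP_\k:=(P(\k)/[\k]^{<\k})^+$. Its collapsing properties were found by Balcar and Vop\v enka \cite{BV}, Balcar and Simon \cite{BS}, Kojman and Shelah \cite{KS} and Shelah \cite{Sh}. Kurili\'c \cite{Kunc} proved that for an uncountable ordinal $\alpha$ the poset $\sq\P(\alpha)$ is $\s$-closed or collapses $\o_2$ to $\o$. He proposed the task of identifying its completion, and showed that it is a collapsing algebra for certain classes of ordinals (see also \cite{KCol}).

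We treat all scattered orders. In Section \ref{S4} we attach to an infinite scattered order $L$ a finite non-empty set $\Theta(L)$ of infinite regular cardinals.

\begin{te}\label{A}
Let $L$ be an infinite scattered linear order. Then $\P(L)$ adds a $\CP_\theta$-generic filter for each $\theta\in\Theta(L)$. If $\Theta(L)=\{\o\}$, then $\sq\P(L)$ is $\s$-closed. Otherwise $\P(L)$ collapses $\o_2$ to $\o$.
\end{te}

The main result is the following classification.

\begin{te}[GCH]\label{B}
For every infinite scattered linear order $L$,
$$
\B_L\cong\begin{cases}\Col(\o_1,2^{|L|}),&\text{if }\Theta(L)=\{\o\},\\ \Col(\o,2^{|L|}),&\text{otherwise.}\end{cases}
$$
\end{te}

Neither hypothesis can be omitted. It is consistent that $\B_{\o_1}\not\cong\Col(\o,2^{\o_1})$ (in a model of Baumgartner; see \cite{Kunc}), and $\B_{\mathbb R}$ is the Sacks algebra \cite{Kmono}.

The difficulty is to collapse $|L|^+$. Scattered orders have no Cantor normal form, and they need not be indivisible even when they are indecomposable. Moreover, the copies of an order such as $\sum_{n<\o}(\o^*\cdot\o_1)^n$ need not retain any particular layer of $\o_1$-sums, so there is no fixed coordinate at which the results on $\CP_{\o_1}$ could be applied. Theorem \ref{gap} shows that in such a situation the order embeds into itself with so much unused room that its copies can be moved off any $|L|$ sufficiently thin sets.

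We rely on Laver's work \cite{L1,L2}. Trees and homomorphisms similar to ours were used for countable orders by Montalb\'an \cite{M}. Our directed trees are a variant of the hereditarily increasing types of \cite{L2}, and their factorization into primes was suggested by the factorization of ideals of words; cf.\ Pakhomov and Sold\`a \cite{PS}. The disjoint refinement argument in Lemma \ref{crit} is standard; see \cite{BS}.

Section \ref{S2} lists the facts we use. Section \ref{S3} reduces the problem to orders given by a single tree, and Section \ref{S4} proves Theorem \ref{A}. Section \ref{S5} contains the structure theory, and Section \ref{S6} proves Theorem \ref{B}.

\section{Preliminaries}\label{S2}
\paragraph{Partial orders and forcing}
We write $L\equiv L'$ if $L\emb L'$ and $L'\emb L$. We force with $\P^+(L):=\{A\subset L:L\emb A\}$, in which $\P(L)$ is dense, and call its elements {\it conditions}. In the separative order, $A\le^*B$ iff $C\cap B$ is a condition for each condition $C\subset A$.

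\begin{fac}\label{hom}
(a) If $L\equiv L'$, then $\B_L\cong\B_{L'}$. If in addition $\sq\P^+(L')$ is $\s$-closed, then so is $\sq\P(L)$.

(b) A statement with ground model parameters which is forced by some condition is forced by all conditions.
\end{fac}
\dok
Each of $\P^+(L)$, $\P^+(L')$ is isomorphic to a principal ideal of the other. This gives (a), by the Cantor--Bernstein theorem for complete Boolean algebras. For (b), note that below each condition there is a principal ideal isomorphic to $\P^+(L)$.
\kdok

\paragraph{Collapsing algebras}
$\Col(\rho,\k)$ denotes the completion of $\langle{}^{<\rho}\k,\supset\rangle$.

\begin{fac}\label{col}
(a) Let $\rho$ be regular and let $\P$ be an atomless separative $\rho$-closed poset of size $\k=\k^{<\rho}$ which forces $|\k|=\rho$. Then $\ro(\P)\cong\Col(\rho,\k)$ (see \cite[Theorem 3.1]{KCol}).

(b) If $\theta>\o$ is regular, then $\CP_\theta$ collapses $\theta^+$ to $\o$ (see \cite{BS,Sh}).
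\end{fac}

\paragraph{Well-quasi-orders. Scattered orders}
Let $\theta$ be an infinite regular cardinal. A quasi-order is {\it $\theta$-directed} if each subset of size $<\theta$ has an upper bound. We say {\it directed} for $\theta=\o$ and {\it $\s$-directed} for $\theta=\o_1$. A $\theta$-sequence is {\it recurrent} if each term is $\le$ $\theta$ many terms. Recall that a well-quasi-order (wqo) is well-founded, and so is the family of its downward closed subsets.

\begin{fac}\label{wqo}
(a) Each $\theta$-sequence in a wqo has a recurrent final segment.

(b) Each wqo is a union of fewer than $\theta$ sets which are $\theta$-directed.

(c) If fewer than $\theta$ downward closed sets cover a $\theta$-directed set, then one of them contains it.
\end{fac}
\dok
For (a), the downward closures of the final segments stabilize. We prove (b) for downward closed sets $Q$ by induction. If $Q$ is not $\theta$-directed, take an unbounded $S\subset Q$ of size $<\theta$. Then $Q$ is the union of the smaller downward closed sets $\{x\in Q:s\not\le x\}$, $s\in S$. Part (c) is immediate.
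\kdok

\begin{fac}\label{laver}
(a) Scattered orders are better-quasi-ordered (bqo) by $\emb$. In particular they are wqo, and so are the downward closed subsets of any set of them, under inclusion \cite{L1}.

(b) Trees of height $\le\o$ labelled in a bqo are bqo under injective meet-preserving maps which send each node to a node with a greater or equal label \cite{L1}.

(c) Each scattered order is a finite sum of members of the least class which contains $1$ and is closed under $\k$-sums and $\k^*$-sums of recurrent sequences, for infinite regular $\k$ \cite{L1}.

(d) For each scattered $L$ there is $n<\o$ such that, in each finite partition of $L$, the union of some at most $n$ parts contains a copy of $L$ \cite{L2}.

(e) If $L\ne\emptyset$ is scattered, then $L+L\not\emb L$ (see \cite{Kscatt}).
\end{fac}

\section{Factorization of $\P(L)$}\label{S3}
A {\it letter} is an order type $a=\k$ or $a=\k^*$, where $|a|=\k$ is infinite and regular. We put $a\le b$ if $a,b$ have the same direction and $|a|\le|b|$.

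By a {\it tree} we mean a rooted tree $T$, growing downwards and without infinite branches, in which each inner node $t$ has a letter $a_t$ and at most $|a_t|$ children. We call $|a_t|$ the {\it degree} of $t$. The {\it cone} $T_t$ consists of $t$ and all nodes below it. A {\it subtree} is a non-empty connected set of nodes. Inner nodes of $T$ keep their letters, and still count as inner, in a subtree.

If $T$ is a single leaf, $L(T)$ is a point. Otherwise, if $t$ is the root, $L(T)$ is an $a_t$-sum of copies of the orders $L(T_c)$, where $c$ runs over the children of $t$ and each child is used $|a_t|$ times. The arrangement of the summands will never matter. Thus each node $t$ is represented in $L(T)$ by convex copies of $L(T_t)$, its {\it instances}. For $x,y\in L(T)$, let $x\wedge y$ be the node of the smallest instance containing both.

A {\it tail} of an instance of an inner node is the union of its summands with indices in a non-empty final segment of $|a_t|$. The only tail of a point is the point. A tail contains a copy of the instance. A subset of an instance is {\it bounded} if it misses some tail.

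A map $e$ from a subtree $C$ into a tree is a {\it homomorphism} if
\begin{itemize}\itemsep0pt
\item[(h1)] leaves go to leaves, and each inner node $c$ goes to an inner node with $a_c\le a_{e(c)}$;
\item[(h2)] if $c'$ is a child of $c$, then $e(c')$ is strictly below $e(c)$, or else $e(c')=e(c)$ and $a_{c'}<a_{e(c)}$.
\end{itemize}
Compositions of homomorphisms are homomorphisms. We write $C\to D$ if there is a homomorphism from $C$ into $D$.

\begin{lem}\label{real}
Let $S$ and $T$ be trees.

(a) For each homomorphism $e:S\to T$ there is an embedding $f:L(S)\emb L(T)$ such that $f(x)\wedge f(y)=e(x\wedge y)$ for all $x,y$.

(b) Let $f:L(S)\emb L(T)$, and let $I,J$ be instances of inner nodes $c\in S$, $t\in T$. Suppose that $I$ {\rm lands on} $J$, that is, $f$ maps a tail of $I$ into $J$, but maps no tail of $I$ into a single summand of $J$. Then $a_c\le a_t$. If the image of that tail is bounded in $J$, then $a_c<a_t$.

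(c) For each $f:L(S)\emb L(T)$ there is a homomorphism $e:S\to T$ such that each $c\in S$ has an instance which lands on (for leaves: is mapped to) an instance of $e(c)$.
\end{lem}
\dok
(a) By induction on $c$ we embed $L(S_c)$ in the required way into any tail of any instance $J$ of $e(c)$, with bounded image if $a_c<a_{e(c)}$. By (h2) and the induction hypothesis, each summand of $L(S_c)$ fits into a bounded part of any tail of $J$. Place these summands one after another into disjoint intervals of summands of $J$. There is room, since $|a_{e(c)}|$ is regular.

(b) The index of the summand of $J$ containing $f(x)$ is monotone along $I$ and not eventually constant. So the directions agree, and the indices which occur form a subset of $|a_t|$ of cofinality $|a_c|$.

(c) Each instance $I$ lands on the smallest instance $J$ containing the image of a tail of $I$. Starting from the root, choose for each child an instance lying in such a tail of the instance chosen for its parent. Its image is bounded in $J$. Let $e(c)$ be the node on whose instance the chosen instance of $c$ lands, and apply (b).
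\kdok

\begin{te}\label{fact}
For each scattered $L$ there are trees $T_i$, $i<n$, such that $L\equiv L':=\sum_{i<n}L(T_i)$ and $\P^+(L')\cong\prod_{i<n}\P^+(L(T_i))$.
\end{te}
\dok
By Fact \ref{laver}(c) there is such a sum $L'\equiv L$; take $n$ minimal. An embedding $f:L'\emb L'$ maps a tail of each $L(T_i)$ into some $L(T_{g(i)})$, and $g$ is non-decreasing. So $L'$ embeds into the sum of the $L(T_j)$ with $j$ in the range of $g$. By minimality $g$ is the identity. Hence $A\subset L'$ is a condition iff $L(T_i)\emb A\cap L(T_i)$ for all $i<n$.
\kdok

\section{The factors $\P(L(T))$. ZFC results}\label{S4}
\paragraph{The set $\Theta$}
Let $T$ be a tree whose root has the letter $\k$; the letter $\k^*$ is treated symmetrically. We make two changes which preserve $L(T)$ up to $\equiv$.

First, consider the maximal nodes strictly below the root which are leaves or have a letter $a\not<\k$. Make them the children of the root, deleting the nodes in between. The old and the new tree map homomorphically into each other.

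Second, by Fact \ref{wqo}(b), take a minimal finite family of directed sets $U_l$ whose union is cofinal in the set of orders $L(T_c)$, $c$ a child of the root. Each $U_l$ has a member embedding into no member of the other sets. Keep only the members of $U_l$ above this one, and discard the remaining children.

Now $L(T)=\sum_{i<\k}L_i$ and $\k$ is partitioned into the sets $I_l=\{i:L_i\in U_l\}$. Members of different sets $U_l$ are incomparable. Let $\theta_l$ be the least size of an unbounded subset of $U_l$, if there is one of size $<\k$, and let $\theta_l=\k$ otherwise. Then $\theta_l$ is infinite and regular, and $U_l$ is $\theta_l$-directed.

For an infinite scattered order $L$, let $\Theta(L)$ be the set of all cardinals $\theta_l$ obtained from the infinite summands in Theorem \ref{fact}.

\begin{ex}\rm
Let $L=\sum_{\xi<\o_1}\sum_{n<\o}(\o^*)^n$ and $L'=\sum_{\xi<\o_1}(\o^\o)^*$. Then $\Theta(L)=\{\o\}$ and $\Theta(L')=\{\o_1\}$. So GCH gives $\B_L\cong\Col(\o_1,\o_2)$ and $\B_{L'}\cong\Col(\o,\o_2)$.
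\end{ex}

\begin{lem}\label{pos}
With $T$ as above, $A\subset L(T)$ is a condition iff each $u\in\bigcup_lU_l$ embeds into $A\cap L_i$ for $\k$ many $i$.
\end{lem}
\dok
Sufficiency is clear. Let $f:L(T)\emb A$. Its image is unbounded by Fact \ref{laver}(e), and each $f[L_j]$ is bounded. By Lemma \ref{real}(b) and our first change, $f$ maps a tail of each $L_j$ into a single $L_i$. These $i$ tend to $\k$ as $j$ does.
\kdok

\noindent{\bf Proof of Theorem \ref{A}.}
By Theorem \ref{fact} and Fact \ref{hom} we may assume that $L=L(T)$ is as above. If $\theta_l=\k$, put $\pi(i)=i$ for $i\in I_l$. If $\theta_l<\k$, fix an increasing unbounded sequence $\langle u^l_\xi:\xi<\theta_l\rangle$ in $U_l$ and, for $i\in I_l$, let $\pi(i)$ be the least $\xi$ such that $u^l_\xi\not\emb L_i$. By Lemma \ref{pos} and directedness,
\begin{equation}\label{e1}
\text{if $A$ is a condition, $u\in U_l$ and $\xi<\theta_l$, then }\ |\{i\in I_l:\pi(i)>\xi,\ u\emb A\cap L_i\}|=\k .
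\end{equation}

Fix $l$, let $\theta=\theta_l$, and for $S\subset\theta$ let $h(S)=L\setminus\bigcup\{L_i:i\in I_l,\ \pi(i)\notin S\}$. The map $h$ preserves intersections and, by (\ref{e1}), $h(S)$ can be a condition only if $|S|=\theta$. We claim that each condition $A$ has an $S\in[\theta]^\theta$ such that $A\cap h(S')$ is a condition for all $S'\in[S]^\theta$. It follows that $\{S:h(S)\in G\}$ gives a $\CP_\theta$-generic filter whenever $G$ is generic.

Let $D_\xi$ be the set of those $u\in U_l$ which embed into $A\cap L_i$ for $\k$ many $i$ with $\pi(i)=\xi$ (if $\theta<\k$), or for $i=\xi$ (if $\theta=\k$). By (\ref{e1}), each $u\in U_l$ belongs to unboundedly many $D_\xi$. The pairs $\langle\xi,D_\xi\rangle$ are wqo coordinatewise, and $\theta\times U_l$ is $\theta$-directed. By Fact \ref{wqo}(b),(c) there is a $\theta$-directed family of these pairs in which each $u$ still belongs to unboundedly many $D_\xi$. This family has size $\theta$, so it has a cofinal chain. Let $S$ be the set of first coordinates of the chain. Each $u\in U_l$ lies in $D_\xi$ for all large $\xi\in S$, and Lemma \ref{pos} gives the claim.

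If some $\theta_l$ is uncountable, Fact \ref{col}(b) applies. Suppose that all $\theta_l$ equal $\o$, and let $A_0\ge^*A_1\ge^*\cdots$. Taking finite intersections, we may assume that $A_0\supset A_1\supset\cdots$. By Lemma \ref{pos} choose an increasing $j:\k\to\k$ and copies $B_i\subset A_{\pi(i)}\cap L_{j(i)}$ of the $L_i$. Then $B=\bigcup_iB_i\cong L$. By (\ref{e1}) and Lemma \ref{pos}, applied in $B$, each condition $C\subset B$ remains a condition when the $B_i$ with $\pi(i)\le n$ are removed. So $B\le^*A_n$ for all $n$.
\kdok

\section{Directed trees. The gap theorem}\label{S5}
\paragraph{Levels}
From now on some leaves of a tree may be {\it marked}. Homomorphisms must send marked leaves to marked leaves and unmarked leaves to unmarked ones. A node is {\it active} if its cone contains a marked leaf. Active nodes have {\it levels} in a finite linear order. Levels do not decrease downwards, and marked leaves have the largest level.

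A homomorphism is {\it exact} if it preserves the levels of active nodes. We write $S\le T$ if there is an exact homomorphism from $S$ into $T$. For a fixed set of levels this is a wqo, by Fact \ref{laver}(b). A node $t$ {\it dominates} $s$ if $T_s\le T_t$. The tree $T$ is {\it directed} if any two active children of a node are dominated by a single child of that node. Directedness is preserved when consecutive levels are identified.

\begin{lem}[Merging]\label{merge}
Let $D$ be directed and let $C=C_1\cup C_2$, where $C_1,C_2$ are subtrees with the same root. Let $e_j:C_j\to D$ be homomorphisms which send $C_1\cap C_2$ to active nodes. Then there is a homomorphism $e:C\to D$ such that, for each $c\in C$, with $j$ ranging over the indices for which $c\in C_j$:

(a) $e(c)$ dominates the nodes $e_j(c)$;

(b) if the nodes $e_j(c)$ are active, the level of $e(c)$ is the least of their levels;

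(c) $e(c)$ is the root of $D$ only if some $e_j(c)$ is.
\end{lem}
\dok
We use induction on the rank of $C$ and, for fixed $C$, on the rank of $D$. Let $c$ and $t$ be the roots of $C$ and $D$.

If neither $e_j(c)$ is $t$, each $e_j$ maps into the cone of an active child of $t$. Compose both maps with exact homomorphisms into the cone of a child $t'$ dominating these two children, and apply the induction hypothesis to $D_{t'}$.

Otherwise put $e(c)=t$. On the cone of a child of $c$ lying in only one $C_j$, use $e_j$. On the cone of a child lying in both, use the induction hypothesis. If a child $c'$ is sent to $t$, then by (c) we have $e_j(c')=t=e_j(c)$ for some $j$, so $a_{c'}<a_t$. Thus (h2) holds.
\kdok

\begin{lem}[Lifting]\label{lift}
Let $T$ be directed and $S\le T$, where the root of $S$ is active and has level $i$. Then there is an exact $g:T\to T$ such that $S\le T_{g(s)}$ for all active $s$ of level $<i$.
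\end{lem}
\dok
We use induction on the rank of $T$. If the root has level $i$, take the identity. Otherwise $S$ maps exactly into the cone of an active child of the root. So each active child $c$ is dominated by a child $c'$ with $S\le T_{c'}$. Map $T_c$ exactly into $T_{c'}$ and follow this by the map given by the induction hypothesis for $T_{c'}$. Fix all other nodes.
\kdok

For a set $N$ of marked leaves, let $T[N]$ consist of the nodes whose cones contain an unmarked leaf or a member of $N$.

\begin{lem}\label{part}
The marked leaves of any tree $T$ can be partitioned into finitely many non-empty sets $N_l$ such that $T[N_l]\le D_l\le T$ for some directed trees $D_l$.
\end{lem}
\dok
First, if $D$ is directed and $S[N']\le D$, $S[N'']\le D$, where $N',N''\neq\emptyset$, then $S[N'\cup N'']\le D$. Indeed, in $S[N'\cup N'']$ let $C_1$ consist of the nodes whose cones meet $N'$, together with the inactive cones attached to them. Let $C_2$ consist of the nodes whose cones meet $N''$, together with the remaining inactive cones. Then apply Lemma \ref{merge}.

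Now use induction, the case of a leaf being trivial. Apply the hypothesis to the cones of all active children of the root, and cover the resulting directed trees by finitely many $\le$-directed families ${\mathcal D}_l$. Assign each part of each partition to a family containing its tree, and let $N_l$ be the union of the parts assigned to ${\mathcal D}_l$, omitting empty $N_l$. Let $D_l$ have the root of $T$, to which we attach the members of ${\mathcal D}_l$ and all non-empty trees $T_c[\emptyset]$, $c$ a child of the root. Then $D_l$ is directed, $D_l\le T$, and $T[N_l]\le D_l$ by the first paragraph.
\kdok

\paragraph{Prime zones}
A {\it zone} of $T$ is the set of nodes of one level, other than the largest, for some assignment of levels. Write $(S,Z)\preceq(T,Z')$ if some homomorphism $S\to T$ maps $Z$ into $Z'$. This too is a wqo. A {\it splitting} of a zone $Z$ is a partition $Z=Z_1\cup Z_2$ in which no node of $Z_2$ is above a node of $Z_1$. The zone $Z$ is {\it prime} if for each splitting we have $(T,Z)\preceq(T,Z_1)$ or $(T,Z)\preceq(T,Z_2)$. Splittings pull back along homomorphisms, so primeness is invariant under $\preceq$-equivalence.

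A {\it pruning} of $T$ is a tree obtained by removing cones of active nodes so that the remaining active nodes stay active.

\begin{lem}\label{prune}
Let $T$ be directed.

(a) Suppose that the levels other than the largest are subdivided into finitely many new levels. Then $T$ has a pruning $T'$, directed for the new levels, with $T\le T'$ for the old levels. Cones already directed for the new levels are removed or kept whole.

(b) If $Z$ is a level other than the largest, $T$ has a pruning $T'\ge T$ which is directed for a subdivision of $Z\cap T'$ into finitely many prime levels.
\end{lem}
\dok
(a) If $T$ is already directed for the new levels, keep it. Otherwise prune the cones of the active children of the root inductively. The pruned cones form a directed family for the old levels, and a finite union of directed families for the new ones. By Fact \ref{wqo}(c), one of the latter is cofinal for the old levels. Keep that family and the inactive children.

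(b) We use induction on $(T,Z)$ with respect to $\preceq$. If $Z$ is not prime, split it into two strictly smaller zones and apply (a). Then apply the induction hypothesis to the first new level, and afterwards to the second. Each pruning is equivalent to the preceding tree for all levels present at that stage, so prime levels remain prime.
\kdok

For $s$ in a zone $Z$, let $P(s)$ be the connected component of $Z$ containing $s$. We say that a subtree $\Gamma$, with root $\gamma$, {\it fits under} $t\in Z$ {\it in} $Z$ if there is a homomorphism $h:\Gamma\to Z\cap T_t$ such that $h(\gamma)\ne t$ or $a_\gamma<a_t$. In that case $\Gamma$ also fits under each node of $Z$ above $t$. If a homomorphism $g$ maps $Z$ into $Z'$, then $\Gamma$ fits under $g(t)$ in $Z'$.

\begin{te}[Gap theorem]\label{gap}
Let $T$ be directed with levels $0,1,2$, and let the set $Z$ of nodes of level $1$ be prime. Then at least one of the following holds.
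\begin{itemize}\itemsep0pt
\item[\rm(i)] $(T,Z)\preceq(T,Z')$ for some antichain $Z'\subset Z$.
\item[\rm(ii)] There are a homomorphism $e:T\to T$ with $e[Z]\subset Z$ and subtrees $\Gamma_s$, $s\in Z$, such that $\Gamma_s$ fits under $e(s)$ in $Z$, but $\Gamma_s\not\to P(s)$.
\end{itemize}
\end{te}
\dok
We use induction on the rank of $T$. Suppose that the root is in $Z$. By Fact \ref{laver}(e), $T$ has no homomorphism into a proper cone. So splitting off the root gives (i). We may therefore assume that $Z\ne\emptyset$ and the root has level $0$. Both alternatives pass to $T$ from a pruning $T'\ge T$, so we may prune freely.

For each maximal node $x$ of $Z$ apply Lemma \ref{prune}(b) to $T_x$. We may then assume that $T_x$ is directed for a subdivision of $P(x)$ into consecutive levels $Z^x_1,\dots,Z^x_k$, each prime in $T_x$. Put $R^x_i=Z^x_1\cup\dots\cup Z^x_i$, and let $j=j(x)$ be least such that
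\begin{equation}\label{e2}
\Gamma\to R^x_j\quad\text{for each component $\Gamma$ of }P(x)\setminus R^x_j .
\end{equation}
Then $1\le j\le k$, and some component $\Gamma^x$ of $P(x)\setminus R^x_{j-1}$ satisfies $\Gamma^x\not\to R^x_{j-1}$. Divide $Z$ into three consecutive levels:
$$\textstyle Z^+=\bigcup_xR^x_{j(x)-1},\qquad Z^0=\bigcup_xZ^x_{j(x)},\qquad Z^-=Z\setminus(Z^+\cup Z^0).$$
By Lemma \ref{prune}(a) we may assume that $T$ is directed for the resulting five levels, each remaining $T_x$ being unchanged.

\begin{cla}
$(T,Z)\preceq(T,Z^+\cup Z^0)$.
\end{cla}
\dok
Since $Z$ is prime, we may assume that some $f:T\to T$ maps $Z$ into $Z^-$. Let $K$ consist of $Z$ and the nodes of level $0$. Using the five levels, merge $f\restriction K$ with the inclusion of $K$, obtaining $f'$. This map keeps level $0$ in level $0$.

If $x$ is maximal in $Z$, then $f'(x)\in Z$ dominates $f(x)$. Hence $P(x)$ has a homomorphism into a component of $P(f'(x))\cap Z^-$ and so, by (\ref{e2}), into $P(f'(x))\setminus Z^-$. These maps, together with $f'$ on level $0$, form a homomorphism $K\to T$ sending $Z$ into $Z^+\cup Z^0$. Merge it with the identity of $T$. By Lemma \ref{merge}(b), the result also sends $Z$ into $Z^+\cup Z^0$.
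\kdok

So $Z^+\cup Z^0$ is prime, and some $f:T\to T$ maps $Z$ into $Z^+$ or into $Z^0$.

Suppose that $f[Z]\subset Z^+$. In each $T_x$ apply Lemma \ref{lift} to the cone of the root of $\Gamma^x$. Extend the resulting maps by the identity to $g:T\to T$. Then $\Gamma^x$ fits under $g(t)$ in $Z$ for all $t\in R^x_{j-1}$. If $f(s)\in R^x_{j-1}$, then $P(s)\to R^x_{j-1}$, and so $\Gamma^x\not\to P(s)$. Thus $g\circ f$ witnesses (ii).

Suppose that $f[Z]\subset Z^0$. Then $Z^0$ is prime. By the induction hypothesis each $(T_x,Z^x_{j(x)})$ satisfies (i) or (ii). Choosing an alternative for each $x$ gives a splitting of $Z^0$. So we may assume that the same alternative holds for all $x$ such that $f[Z]$ meets $T_x$. Extend the witnessing maps of these cones by the identity to $g:T\to T$. Then $g\circ f$ witnesses that alternative for $(T,Z)$. For (ii), this uses that $f$ maps $P(s)$ into the component of $Z^0$ containing $f(s)$.
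\kdok

\section{The posets $\P(L)$ and collapsing algebras}\label{S6}
In this section we assume GCH and fix an infinite order $L$ given by a tree. By Fact \ref{hom} we may replace $L$ by any $L'\equiv L$. An infinite cardinal $\mu$ {\it occurs} if some $L'\equiv L$ has a family of $\mu$ disjoint convex subsets such that each condition meets $\mu$ of them. The singletons show that $|L|$ occurs.

\begin{te}\label{main}
If $\mu$ occurs, then $\P(L)$ forces $|(\mu^+)^V|\le|\o_1^V|$.
\end{te}

\noindent{\bf Proof of Theorem \ref{B} from Theorem \ref{main}.}
Let a scattered order have size $\lambda\ge\o$. The separative quotient of its poset of copies has size at most $\lambda^+=(\lambda^+)^\o$, and it is atomless by Theorem \ref{A}. One of the summands in Theorem \ref{fact} has size $\lambda$, so the poset forces $|\lambda^+|\le|\o_1^V|$. By Theorem \ref{A}, it is either $\s$-closed and forces $|\lambda^+|=\o_1$, or it forces $|\lambda^+|=\o$, according as $\Theta=\{\o\}$ or not. In either case its size is exactly $\lambda^+$, and Fact \ref{col}(a) applies.
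\kdok

We prove Theorem \ref{main} by induction on $\mu$. It is trivial for $\mu=\o$, so fix an uncountable $\mu$ which occurs.

\paragraph{Frames}
A {\it structure} is a linear order with a set $N$ of {\it marked} points and equivalence relations $E_0\supset E_1$ on $N$ whose classes are convex in $N$. The $E_0$-classes are {\it blocks} and the $E_1$-classes are {\it pieces}. A tree $T$ with levels $0,1,2$ turns $L(T)$ into a structure $\CL(T)$: the marked points are the instances of marked leaves, and $xE_iy$ iff the level of $x\wedge y$ exceeds $i$. Thus the pieces are the marked parts of the instances of the maximal nodes of level $2$.

\begin{lem}\label{nf}
(a) $\CL(S)$ embeds into $\CL(T)$ iff $S\le T$.

(b) Each structure on an order $L'\equiv L$ contains a copy of some $\CL(S)$ with $L(S)\equiv L$.
\end{lem}
\dok
(a) Use Lemma \ref{real}. If an instance $I$ of an active node lands on $J$, there are marked points in different summands of $I$ whose images lie in different summands of $J$. So the homomorphism in Lemma \ref{real}(c) is exact.

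(b) By induction on a tree $R$ we show that each structure on $L(R)$ contains a copy of some $\CL(S)$ with $L(R)\emb L(S)$. This is clear for a leaf. Otherwise take such trees $S_\xi$ for the summands. After passing to a tail, the sequence of the $S_\xi$ is $\le$-recurrent. Attach these trees to a root with the same letter as the root of $R$.

If they have marked leaves, pass to a further tail so that each $E_i$ has either a single class or only bounded classes. Let the level of the root be the number of relations of the first kind. Now embed the summands of $\CL(S)$ successively into summands of the given structure. Choose these far enough apart that no bounded class meets two of the images.
\kdok

A {\it frame} is a structure on an order $L'\equiv L$ such that
\begin{itemize}\itemsep0pt
\item[(f1)] there are fewer than $\mu$ blocks and exactly $\mu$ pieces, and each condition meets $\mu$ pieces;
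\item[(f2)] for each partition $N=N'\cup N''$, the conditions missing $N'$ or $N''$ are dense.
\end{itemize}
The restriction of a frame to a condition is a frame. A tree $T$ is {\it good} if it is directed, $\CL(T)$ is a frame, and each condition contains a copy of the structure $\CL(T)$. We always write $Z$ for the set of nodes of level $1$.

\begin{lem}\label{good}
(a) Each frame contains a copy of $\CL(T)$ for some good $T$.

(b) There is a good $T$ for which $Z$ is prime.
\end{lem}
\dok
(a) Among the trees provided by Lemma \ref{nf}(b), let $T$ be $\le$-minimal. By Lemma \ref{nf} and minimality, each condition in $\CL(T)$ contains a copy of $\CL(T)$. Take $N_l$ and $D_l$ from Lemma \ref{part}. By (f2), all marked points of some condition come from a single $N_l$. Hence $T\le T[N_l]\le D_l\le T$, and $D_l$ is good.

(b) First we find a frame. Let $L'$ and a family ${\mathcal Y}$ witness that $\mu$ occurs. Call a set {\it unavoidable} in a condition $B$ if it meets each condition contained in $B$. By Fact \ref{laver}(d), we can choose a condition $B\subset L'$ and a finite partition of $B$ into unavoidable sets, with the largest possible number of parts. By maximality each part satisfies (f2) in $B$.

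There are a part $N$ and a condition $B'\subset B$ such that each condition in $B'$ meets $\mu$ of the sets $N\cap y$, $y\in{\mathcal Y}$. Otherwise finitely many successive extensions would give a condition meeting fewer than $\mu$ members of ${\mathcal Y}$. The non-empty sets $B'\cap N\cap y$, taken as the pieces of a single block, make $B'$ a frame.

Now choose $(T,Z)$ $\preceq$-minimal such that $\CL(T)$ is a frame. By (a) we may assume that $T$ is good. A splitting $Z=Z_1\cup Z_2$ defines a relation $E$ between $E_0$ and $E_1$: let $xEy$ iff $x\wedge y$ is in $Z_2$ or has level $2$. If each condition meets $\mu$ classes of $E$, then $E_0$ and $E$ give a frame, so $(T,Z)\preceq(T,Z_1)$ by minimality. Otherwise $E$ and $E_1$ give a frame on some condition. Then Lemma \ref{nf} and minimality yield $(T,Z)\preceq(T,Z_2)$.
\kdok

\paragraph{A criterion for the collapse}
For a good tree $T$ we take $L=L(T)$ and use the following notation. Let $\nu<\mu$ be the maximum of $\o$ and the number of blocks. Let $Y$ be the ordered set of pieces, and identify each block with the set of its pieces. For a condition $A$, let $Y(A)$ be the set of pieces meeting $A$. For a generic $G$, let $\CF_G$ be the filter in $P(Y)^V$ generated by the sets $Y(A)$, $A\in G$. Its members have size $\mu$. The word ``first'' refers to a fixed well-ordering of $P(Y)$ in $V$, with default value $\emptyset$.

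\begin{lem}\label{crit}
Let $T$ be good and $|\Delta|\le2^\nu$. For $d\in\Delta$ let $\dot X_d$ name an element of $P(Y)^V$ defined from $\CF_G$ and ground model parameters. Suppose that
\begin{itemize}
\item[$(*)$] for each condition $A$ and each $M\subset P(Y)$ with $|M|\le\mu$ there are $d\in\Delta$ and a condition $A'\subset A$ forcing $\dot X_d\notin M$.
\end{itemize}
Then Theorem \ref{main} holds for $\mu$.
\end{lem}
\dok
The images $f[L]$ of self-embeddings $f$ of $\CL(T)$ are dense. Since $|\Delta|\le\mu$, by $(*)$ there is for each $f$ some $d$ such that $\dot X_d$ has $\mu^+$ possible values below $f[L]$. If $f$ and $f'$ induce the same map on $Y$, then $f'\circ f^{-1}$ is an isomorphism between the conditions below $f[L]$ and below $f'[L]$ which preserves $Y(\cdot)$. So the possible values depend only on the induced map, and there are at most $\mu^+$ such maps.

Any $\mu^+$ sets of size $\mu^+$ have pairwise disjoint subsets of size $\mu^+$. Hence there is $h:P(Y)\to\mu^+$ mapping each of these sets of $\mu^+$ possible values onto $\mu^+$. By density, $d\mapsto h(\dot X_d)$ is forced to map $\Delta$ onto $\mu^+$.

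Finally, $|\Delta|\le\nu^+$. If $\nu>\o$, the convex hulls of the blocks show that $\nu$ occurs, and the induction hypothesis applies.
\kdok

Fix $T$ as in Lemma \ref{good}(b). By (f1), nodes of level $\le1$ have degree $\le\mu$. Call $t\in Z$ {\it rich} if for each regular $\k\le\mu$ some node of $Z$ strictly below $t$ has degree $\ge\k$. We obtain the hypothesis of Lemma \ref{crit} in three cases.

\paragraph{Case 1: there is a rich node}
Let $R$ be the set of rich nodes. By (h2), a homomorphism $g$ cannot identify $t$ with a lower node of degree $\ge|a_{g(t)}|$. So a homomorphism sending $Z$ into $Z$ sends $R$ into $R$, and cannot send $Z$ into an antichain. Since $R$, $Z\setminus R$ is a splitting, $(T,Z)\preceq(T,R)$.

Thus Theorem \ref{gap}(ii) holds. After a composition, each $\Gamma_s$ fits under $e(s)$ in $R$. Merge the restriction of $e$ to the levels $\le1$ with the identity of $T$. The result is exact and dominates $e$ on $Z$. So we may assume that $e$ is exact.

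For a subtree $\Gamma$ consisting of inner nodes, let $\Gamma^+$ be the tree obtained by attaching a leaf to each node. By Lemma \ref{real}(c),
\begin{equation}\label{e3}
L(\Gamma_s^+)\not\emb L(P(s)^+)\quad\text{for all }s\in Z.
\end{equation}

{\it An expanded structure.}
Enumerate the pieces as $p_\zeta$, $\zeta<\mu$. Let $p_\zeta$ be the marked part of an instance $I_\zeta$ of a maximal node $c$ of level $2$, and let $s$ be the parent of $c$. If $s\notin Z$, then $p_\zeta$ is a whole block. We call these at most $\nu$ indices {\it exceptional}.

For any other $\zeta$, let $h$ witness that $\Gamma_s$ fits under $e(s)$ in $R$. For $\gamma\in\Gamma_s$ choose $t_\gamma\in Z$ strictly below $h(\gamma)$, of degree $>|\zeta|+\o$. Form a tree $H_\zeta$ from $\Gamma_s$ by giving each $\gamma$ a new child $\gamma'$ with the letter of $t_\gamma$, and attaching a copy of $T_c$ to $\gamma'$. The nodes $\gamma,\gamma'$ get level $1$. Extend $h$ by $\gamma'\mapsto t_\gamma$ and follow it by the map of Lemma \ref{lift} for $T_c\le T_{e(s)}$. The result extends to an exact homomorphism $H_\zeta\to T_{e(s)}$, which satisfies (h2) when the root of $H_\zeta$ is regarded as a child of $s$.

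Let $\hat\CL$ arise from $\CL(T)$ by replacing each non-exceptional $I_\zeta$ by $\CL(H_\zeta)$, within the same block. In the tree of instances of $L(T)$, replace the cone of each such $I_\zeta$ by $H_\zeta$, obtaining a tree $S$. The maps above, together with $e$, show that $S\le T$. Hence $\hat\CL\emb\CL(S)\emb\CL(T)$, and each condition contains a copy of $\hat\CL$.

Call $L(H_\zeta)$, or $I_\zeta$ if $\zeta$ is exceptional, the $\zeta$-th {\it region}. Call the instances of the nodes $\gamma'$ its {\it slots}. The slots of a non-exceptional region are ordered like $L(\Gamma_s^+)$, and each slot is a sum of more than $|\zeta|+\o$ copies of $I_\zeta$. A {\it selection} is obtained from $\hat\CL$ by keeping just one of these copies in each non-exceptional region. Each selection is canonically isomorphic to $\CL(T)$.

{\it The names.}
Let $\Delta$ be the set of partial functions from blocks to components of $Z$. Call $W\subset Y$ {\it $d$-small} if $W\cap y\emb L(d(y)^+)$ for all $y\in\dom d$. Call $X\subset Y$ {\it $W$-thin} if it has finite intersection with each convex subset of $Y$ disjoint from $W$. In $V[G]$, let $W_d$ be the first $d$-small set $W$ such that $\CF_G$ contains a $W$-thin set. Let $X_d$ be the first $W_d$-thin member of $\CF_G$.

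{\it Proof of $(*)$.}
Given $A$ and $M$, regard $\hat\CL$ as a substructure of $A$. A block $y$ of $\CL(T)$ contains at most one block of $\hat\CL$. If that block comes from an instance of a maximal node $x$ of $Z$, put $d(y)=P(x)$. If $B$ is a selection, then $Y(B)$ is $d$-small by Lemma \ref{real}(a), and it is trivially $Y(B)$-thin. So there is a first $d$-small set $W$ such that $Y(A_1)$ is $W$-thin for some condition $A_1$ contained in a selection. Fix $W$ and $A_1$, and list $\emptyset$ and the $W$-thin members of $M$ as $X^\xi$, $\xi<\mu$.

Each non-exceptional region has a slot whose convex hull in $Y$ misses $W$. Otherwise, choosing an element of $W$ from each hull would give $L(\Gamma_s^+)\emb W\cap y\emb L(P(s)^+)$, contrary to (\ref{e3}). Each $X^\xi$ has only finitely many pieces in such a slot. So in the $\zeta$-th region we can choose a copy of $I_\zeta$ whose piece lies in no $X^\xi$ with $\xi\le\zeta$. Let $A'$ be the image of $A_1$ in the resulting selection. Then
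\begin{equation}\label{e4}
|Y(A')\cap X^\xi|\le|\xi|+\nu<\mu\quad\text{for all }\xi<\mu .
\end{equation}

The sets $Y(A')$ and $Y(A_1)$ meet the same regions, in one piece each. A convex set containing infinitely many elements of $Y(A')$ contains all pieces of infinitely many of these regions, and hence infinitely many elements of $Y(A_1)$. So $Y(A')$ is $W$-thin.

Each extension of $A'$ lies in a selection. By the choice of $W$, therefore, $A'$ forces $W_d=W$. Thus it forces that $X_d$ is $W$-thin and meets $Y(A')$ in $\mu$ pieces. By (\ref{e4}) it forces $X_d\notin M$.

\paragraph{Case 2: there is no rich node and $\mu$ is singular}
The degrees in each component of $Z$ are bounded below $\mu$. So $w(y):=|y|+\o<\mu$ for each block $y$. Let $\Delta$ be the set of partial functions from blocks to values of $w$. Call $X\subset Y$ {\it $d$-small} if $|X\cap y|\le d(y)$ for all $y\in\dom d$, and let $X_d$ be the first $d$-small member of $\CF_G$.

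We use the following observation. If $Q\subset Y$ and $T_t$ contains a node of level $\le1$ and degree $>|Q|$, then each instance of $t$ has a self-embedding, as a structure, whose image misses the pieces in $Q$. If $t$ itself is such a node, omit the summands meeting these pieces. Otherwise each active child of $t$ is dominated by a child whose cone contains such a node, and induction applies.

Given $A$ and $M\subset\{X^\xi:\xi<\mu\}$, let $g$ embed $\CL(T)$ into $A$. We also write $g$ for the induced injection of $Y$. For infinite cardinals $\k<\mu$ put
$$\textstyle Q(\k)=g^{-1}\big[\bigcup\{X^\xi\cap y:\ \xi<\k,\ y\text{ a block},\ |X^\xi\cap y|\le\k\}\big].$$
These sets increase with $\k$, and $|Q(\k)|\le\k\cdot\nu<\mu$.

Call a node {\it large} if its instances contain $\mu$ pieces. The root is large. A large node has level $0$, and strictly below it there are nodes of level $\le1$ with degrees unbounded in $\mu$. By induction on large $t$, each instance of $t$ has a self-embedding which moves each block $x$ in it off $Q(w(x))$. Indeed, for summands given by large children use the induction hypothesis. If the instances of an active child $c$ have at most $\k<\mu$ pieces, with $\k$ infinite, then $c$ is dominated by a child $c'$ whose cone has a node of level $\le1$ and degree $>|Q(\k)|$. Send the instances of $c$ into instances of $c'$ and apply the observation.

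Let $f$ be the embedding so obtained for the root, and let $A'=gf[L]$. Put $d(y)=w(x)$ whenever $gf$ maps the block $x$ into $y$. Then $Y(A')$ is $d$-small. If $X^\xi$ is $d$-small, it misses $Y(A')\cap y$ whenever $d(y)>\xi$. So $|X^\xi\cap Y(A')|\le\nu\cdot|\xi|<\mu$, and $A'$ forces $X_d\notin M$.

\paragraph{Case 3: there is no rich node and $\mu$ is regular}
Only maximal nodes of $Z$ can have degree $\mu$. In each instance of such a node, declare the marked part of each active summand to be a single new piece. Declare each remaining block to be a single new piece. By regularity, a new piece contains fewer than $\mu$ old ones, so we obtain a frame. By Lemma \ref{good}(a), replace $T$ by a good tree for this frame. We no longer need primeness.

Now the pieces of each block are well-ordered, or reversely well-ordered, in type $\le\mu$. Call a block {\it long} if it has $\mu$ pieces, and identify it with $\mu$. The other blocks contain fewer than $\mu$ pieces altogether. Below, $y$ ranges over long blocks.

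For a condition $A$ and $p\in Y(A)$, let $A_p$ be the convex hull of $A\cap p$ in $A$. For $K\subset y$, let $\CJ(A,K)$ be the set of order types which embed into $A_p$ for $\mu$ many $p\in K\cap Y(A)$.

\begin{cla}\label{thin}
If $K_y\subset y$ and $\CJ(A,K_y)=\CJ(A,y)$ for all $y$, then we can remove from $A$ all but fewer than $\mu$ of the sets $A_p$, $p\in\bigcup_y(y\cap Y(A)\setminus K_y)$, and still have a condition.
\end{cla}
\dok
We need only treat blocks with $|y\cap Y(A)|=\mu$. The convex hull in $A$ of the sets $A_p$, $p\in y\cap Y(A)$, has the form $\sum_p(C_p+A_p)$ or its reverse. On a final segment both sequences of summands are recurrent. Remove sets $A_p$ only from this segment. There each $C_p$ embeds into $\mu$ many $C_q$, and each $A_p$ into $\mu$ many $A_q$ with $q\in K_y$. So the hull embeds into what remains of it.
\kdok

A long block $y$ comes from an instance of a node $x\in Z$ of degree $\mu$, since otherwise a repeated summand would contain $\mu$ pieces. The maximal nodes $c$ of level $2$ below $x$ are directed under domination: given two of them, descend from $x$ through nodes dominating both. Each such $c$ gives $\mu$ pieces $p\in y$, and for these $L_p\equiv L(T_c)$. So $\CJ(L,y)$ is directed. By Fact \ref{wqo}(b), these nodes form a countable union of $\s$-directed families. Distributing their instances, we get a partition $y=\bigcup_{k<\o}y_k$ with each $\CJ(L,y_k)$ $\s$-directed.

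\begin{cla}\label{tame}
There are densely many conditions $A$ such that, for each $y$, either

$(\alpha)$ $\CJ(A,y)$ is empty or $\s$-directed, or

$(\beta)$ $\CJ(A,y)$ is directed and differs from each $\CJ(A,y_k)$.
\end{cla}
\dok
Let $f$ embed $\CL(T)$ into a given condition. For any condition $B$, each $\CJ(f[B],y)$ is empty or equals some $\CJ(B,y')$. In particular, for $A=f[L]$ each $\CJ(A,y)$ is empty or directed. Let $N'$ be the set of marked points of those $y$ for which $\CJ(A,y)=\CJ(A,y_{k(y)})$ for some $k(y)$, and let $N''=N\setminus N'$. By (f2), $A\setminus N'$ or $A\setminus N''$ is a condition. If $A\setminus N'$ is one, it is as required.

Otherwise apply Claim \ref{thin} to $A\setminus N''$, with $K_y=y_{k(y)}$ for the blocks in $N'$. Then add all $L_p$, $p\in y_{k(y)}$, for these blocks. The resulting condition $B$ satisfies $(\alpha)$ for all $y$. Hence so does $f[B]$, which lies in the given condition.
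\kdok

By Fact \ref{col}(b), fix a $\CP_\mu$-name for a map of $\o$ onto $\mu^+$. Let $\CA_n\subset[\mu]^\mu$ be a maximal almost disjoint family whose members decide its first $n$ values. For each $B\in[\mu]^\mu$ there is $n(B)<\o$ such that, for all $n\ge n(B)$, there are $\mu^+$ members of $\CA_n$ meeting $B$ in size $\mu$.

Let $\Delta$ be the set of functions assigning a natural number $d(y,k)$ to each long $y$ and $k<\o$. Call $X\subset Y$ {\it $d$-small} if each $X\cap y_k$ is covered, apart from fewer than $\mu$ elements, by fewer than $\mu$ members of $\CA_{d(y,k)}$. Let $X_d$ be the first $d$-small member of $\CF_G$.

It suffices to prove $(*)$ for $A$ as in Claim \ref{tame}. Fix $y$. By Fact \ref{wqo}(a),(b), each $\CJ(A,y_k)$ is the downward closure of the union of fewer than $\mu$ sets $U_{k,j}$, which are $\mu$-directed and of size $\le\mu$. Using a cofinal chain in $U_{k,j}$, choose $B_{k,j}\subset y_k\cap Y(A)$ of size $\mu$ such that each member of $U_{k,j}$ embeds into $A_p$ for all but fewer than $\mu$ pieces $p\in B_{k,j}$. Let $Q_{k,n}$ be the downward closure of $\bigcup\{U_{k,j}:n(B_{k,j})\le n\}$. Then $\CJ(A,y)=\bigcup_{k,n}Q_{k,n}$. We choose the values $d(y,k)$ so that
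\begin{equation}\label{e5}\textstyle
\CJ(A,y)=\bigcup_{k<\o}Q_{k,d(y,k)} .
\end{equation}

Under $(\alpha)$ this is possible by Fact \ref{wqo}(c). Under $(\beta)$, write $\CJ(A,y)=\bigcup_{m<\o}\CJ_m$ with each $\CJ_m$ $\s$-directed. Given $k_0$, by directedness there is $u\in\CJ(A,y)$ outside $\bigcup_{k\le k_0}\CJ(A,y_k)$. Each member of $\CJ_m$ has a common upper bound with $u$, and so lies in some $Q_{k,n}$ with $k>k_0$. By Fact \ref{wqo}(c), one such $Q_{k,n}$ contains $\CJ_m$. Thus $\CJ_m\subset Q_{k_m,n_m}$ for some $n_m$ and $k_0<k_1<\cdots$. Putting $d(y,k_m)=n_m$ gives (\ref{e5}).

Now let $|M|\le\mu$, and fix covers witnessing that the $d$-small members of $M$ are $d$-small. Altogether they use at most $\mu$ sets. For each $y,k,j$ with $n(B_{k,j})\le d(y,k)$, choose an unused $F_{k,j}\in\CA_{d(y,k)}$ meeting $B_{k,j}$ in size $\mu$. Let $K_y$ be the union of the sets $F_{k,j}\cap B_{k,j}$. By (\ref{e5}), $\CJ(A,K_y)=\CJ(A,y)$.

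Let $A'\subset A$ be given by Claim \ref{thin}. Then $Y(A')$ is $d$-small. By almost disjointness and regularity, it meets each $d$-small member of $M$ in fewer than $\mu$ pieces. So $A'$ forces $X_d\notin M$.

In all three cases Lemma \ref{crit} applies. This proves Theorem \ref{main}, and with it Theorem \ref{B}.
\kdok

\end{document}
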